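\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\DisjointWalks}{\textsc{DisjointWalks}}

\title{Walking Randomly and Simply in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Łącki, Mitrović, Onak, and Sankowski on PageRank and independent random walks in directed graphs, in the Massively Parallel Computation (MPC) model with strongly sublinear space per machine. Their proof passes through undirected graphs, a degree-balancing transformation, and two interpolations between Markov chains. Ours repeats one sampling step on the input graph: follow random pointers in a layered graph, drop the paths that merge, and cancel the resulting bias with a coin toss.

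The bounds also improve. For any integer $\lambda\in[2,n]$ we obtain:
\begin{itemize}
\item a $(1+\alpha)$-approximation of PageRank with damping factor $1-\eps$ in $O((\log\log n+\log 1/\eps)\log_\lambda n)$ rounds, with $\tO(m+\lambda n/\eps^2+n/(\eps^3\alpha^2))$ total space;
\item $D$ independent walks of length $l$ from every vertex in $O(\log(2l)\log_\lambda n)$ rounds, with $\tO(m+(\lambda+D)nl^2)$ total space.
\end{itemize}
The original statements follow by taking $\lambda=\lceil n^{1/\log\log n}\rceil$.
\end{abstract}

\section{Introduction}

Many graph algorithms, PageRank estimation among them, need a large supply of independent random walks. A parallel algorithm that builds walks of length $l$ in far fewer than $l$ rounds has to sample their late steps before it knows their early ones. It must therefore predict how many samples each vertex will be asked for. In an undirected graph the degrees provide such a prediction. In a directed graph they do not.

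Łącki, Mitrović, Onak, and Sankowski~\cite{LMOS} overcame this obstacle in the MPC model. Their algorithm doubles the length of walks by pairing them up, which works when the numbers of walks at the vertices closely follow a stationary distribution. Most of their proof is spent on finding that distribution. They transform the input into a degree-balanced graph, solve the problem on its undirected closure, restore the edge directions in small steps, lower the jump probability in small steps, and map the result back to the input.

This paper shows that all of these stages can be omitted. We describe a sampler that needs only \emph{upper bounds} on the number of walks at each vertex at each step. Such bounds can be read off from a smaller sample of the same walks, so the sampler can produce its own input.

\subsection{Our Results}

Throughout, $G$ is a directed graph with $n$ vertices and $m$ edges. Each machine has $S=\Theta(n^\gamma)$ words of space, for an arbitrary constant $\gamma\in(0,1)$. An integer parameter $\lambda\in[2,n]$ trades rounds for total space. Our first result concerns PageRank.

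\begin{theorem}\label{thm:pagerank}
Let $\alpha\in[1/n,1/4]$ and $\eps\in[1/n,1]$, and let $\pi$ be the $\eps$-PageRank vector of $G$. There is an MPC algorithm that, with probability at least $1-3/n^2$, computes a vector $\tpi$ with $|\tpi(v)-\pi(v)|\le\alpha\pi(v)$ for every vertex $v$. It takes $O((\log\log n+\log 1/\eps)\log_\lambda n)$ rounds, and its total space is
\[
O\left(m+\frac{\lambda n\log^3 n}{\eps^2}+\frac{n\log^3 n}{\eps^3\alpha^2}\right).
\]
\end{theorem}

The second result concerns the walks themselves. Its sampling guarantee is the one used in~\cite{LMOS}; see Definition~\ref{def:sampler}.

\begin{theorem}\label{thm:walks}
Let $D,l\le\poly(n)$ be positive integers. There is an MPC algorithm that is an imperfect sampler, with failure probability at most $2/n^2$, for $D$ random walks of length $l$ from each vertex of $G$, all mutually independent. It takes $O(\log(2l)\log_\lambda n)$ rounds and $O(m+\lambda nl^2\log n+Dnl^2)$ total space.
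\end{theorem}

\paragraph{Comparison with the original bounds.}
Take $\lambda=\lceil n^{1/\log\log n}\rceil$, so that $\lambda=n^{o(1)}$ and $\log_\lambda n\le\log\log n$. The table compares the outcome with Theorems~5 and~2 of the arXiv version of~\cite{LMOS}.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & Rounds & Total space\\
\hline
PageRank, \cite{LMOS} & $\tO(\log^2\log n+\log^2 1/\eps)$ & $\tO(m/\alpha^2+n^{1+o(1)}/(\eps^{3.5}\alpha^2))$\\
Theorem~\ref{thm:pagerank} & $O(\log\log n\cdot(\log\log n+\log 1/\eps))$ & $\tO(m+n^{1+o(1)}/\eps^2+n/(\eps^3\alpha^2))$\\
\hline
Walks, \cite{LMOS} & $O(\log^2\log n+\log^2 l)$ & $\tO(m+n^{1+o(1)}l^{3.5}+Dnl^{2+o(1)})$\\
Theorem~\ref{thm:walks} & $O(\log\log n\cdot\log(2l))$ & $O(m+n^{1+o(1)}l^2+Dnl^2)$\\
\hline
\end{tabular}
\end{center}
Since $ab\le a^2+b^2$, both original theorems follow. Their hypotheses $\eps\ge\log^3 n/o(S)$ and $l=o(S)/\log^3 n$ are more restrictive than ours. If instead $\lambda=\lceil n^\beta\rceil$ for a small constant $\beta>0$, we get PageRank in $O(\log\log n+\log 1/\eps)$ rounds and walks in $O(\log(2l))$ rounds. These are the round complexities that~\cite{LMOS} obtains for undirected graphs.

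\subsection{Previous Research}

We know of no proof of the directed results other than the one in~\cite{LMOS}; see also the survey~\cite{YWWWW}. Our proof builds on two algorithms for undirected graphs.

\paragraph{Layered graphs.}
Doubling is easy if different walks may share samples, as in the work of Bahmani, Chakrabarti, and Xin~\cite{BCX}, but the walks are then dependent. For regular undirected graphs, Assadi, Sun, and Weinstein~\cite{ASW} build a layered graph with several copies of each vertex per layer, sample one outgoing edge per copy, trace the paths by doubling, and keep disjoint ones. We use their construction, with a number of copies that varies with the vertex and the layer.

\paragraph{Learning budgets.}
Kapralov, Lattanzi, Nouri, and Tardos~\cite{KLNT} sample $B$ walks from prescribed vertices of an undirected graph in $O(\log l\log_\lambda B)$ rounds and $\tO(m\lambda l^4+B\lambda l)$ space. They multiply the number of walks by $\lambda$ in each phase, and set a budget for each vertex and step from the visit counts of the previous phase. Our outer loop is theirs. Their inner step pairs up walks, and its analysis relies on a baseline budget that is proportional to the degrees and hence stationary.

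\paragraph{Rejection sampling and PageRank.}
Rejection sampling is classical, and~\cite{LMOS} uses it to move walks from one Markov chain to another. The Monte Carlo estimator in Section~\ref{sec:pagerank} is also standard~\cite{Bre,ALNO}. Our contribution is an acceptance rule that makes the layered construction exact, together with the observation that the resulting sampler lets budgets be learned with no stationary baseline.

\section{Preliminaries}

The graph $G=(V,E)$ may have loops and parallel edges. As in~\cite{LMOS}, every vertex $v$ has outdegree $\deg^+(v)\ge1$, so that random walks are defined. We assume that $n$ is sufficiently large.

For a walk $w=(v_0,e_1,v_1,\dots,e_t,v_t)$ of length $t$, let
\[
\mu(w)=\frac1n\prod_{j=0}^{t-1}\frac1{\deg^+(v_j)}.
\]
On walks of length $l$, this is the distribution $\mu_l$ of a random walk from a uniformly random vertex. We write $\mu_l^N$ for the distribution of $N$ independent such walks.

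A \emph{position} is an element of $X=V\times\{0,\dots,l\}$. The walk $w$ above \emph{visits} the positions $(v_j,j)$. Let $p(v,t)$ be the probability that a walk drawn from $\mu_l$ visits $(v,t)$. Equivalently, $p(v,t)$ is the sum of $\mu(w)$ over the walks $w$ of length $t$ that end in $v$.

\begin{definition}[\cite{LMOS}]\label{def:sampler}
An \emph{imperfect sampler} for a discrete distribution $\nu$ is an algorithm that either reports failure or returns a value, and that returns each value $z$ with probability at most $\nu(z)$.
\end{definition}

In particular, such a sampler returns a value in a set $A$ with probability at most $\nu(A)$. Upper bounds on the probabilities of bad events therefore carry over from $\nu$ to the sampler.

\subsection{The MPC Model}\label{sec:mpc}

In the MPC model~\cite{KSV}, data is spread over machines that each hold $S$ words of $O(\log n)$ bits. In one round, every machine computes locally, possibly drawing uniform integers and tossing biased coins, and then sends and receives at most $S$ words. The total space is $S$ times the number of machines. It is always polynomial in $n$. This is the reason for the bound on $D$ in Theorem~\ref{thm:walks}; the constant-round sorting used in~\cite{LMOS} requires it as well.

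We use the following standard fact~\cite{Goo,GSZ}. A list of $K\le\poly(n)$ records of $O(1)$ words can be sorted, and its prefix sums under an associative operation can be computed, in $O(1)$ rounds and $O(K+S)$ total space. This gives three operations that take $O(1)$ rounds and space linear in their input and output.
\begin{itemize}
\item \emph{Lookup.} Answer a batch of queries to a key--value table, where many queries may have the same key. (Sort the queries with the table and copy each value forward.)
\item \emph{Counting.} Group records by a key, order each group, and tell each record how many marked records its group contains and how many of them precede it. (Sort and take prefix sums.)
\item \emph{Expansion.} Given integers $a_x\ge1$, create the records $(x,1),\dots,(x,a_x)$ for all $x$. (Compute offsets by prefix sums, sort them with the integers $1,\dots,\sum_x a_x$, and copy forward.)
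\end{itemize}

\subsection{PageRank}

Let $T$ be the transition matrix of the random walk on $G$. The $\eps$-PageRank vector is the row vector $\pi$ satisfying $\pi=\frac{\eps}{n}\vec1+(1-\eps)\pi T$. Iterating this equation gives
\begin{equation}\label{eq:series}
\pi(v)=\sum_{t\ge0}\eps(1-\eps)^t\left(\tfrac1n\vec1\,T^t\right)(v).
\end{equation}
For $t\le l$, the last factor equals $p(v,t)$.

\subsection{Relevant Concentration Bounds}

We need two Chernoff bounds. If $Y$ is a binomial random variable with mean $M$ and $\delta\in[0,1]$, then
\begin{equation}\label{eq:chernoff}
\prob{Y\le M/2}\le e^{-M/8}
\qquad\text{and}\qquad
\prob{|Y-M|\ge\delta M}\le 2e^{-\delta^2M/3}.
\end{equation}

\section{Overview of Our Techniques}

Suppose that we want $N$ walks, and that we know a \emph{capacity} $c(x)$ somewhat larger than $Np(x)$ for each position $x$. We create $\Theta(l\cdot c(x))$ \emph{slots} at $x$. Every slot samples one edge and points to a random slot at the position to which that edge leads. Pointer doubling traces $4N$ paths through these slots in $O(\log l)$ rounds.

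Two paths that meet stay together, so we drop every path that meets an earlier one. This happens with probability $O(1/l)$ per step, but the probability depends on the position, which biases the survivors. We therefore drop a few more paths, so that the probability of surviving a step is \emph{the same everywhere}. Survival then says nothing about the route taken, and the survivors are independent random walks.

Crude capacities suffice because the slots outside the traced paths do no harm, even if all of them point to one vertex. By contrast, when walks are paired up as in~\cite{LMOS,KLNT}, even a segment that is eventually thrown away consumes a continuation of its own. Spare segments at one vertex then create demand at others, and this is what ties those algorithms to a stationary distribution.

To find the capacities, we use the fact that a position visited $Y$ times by $N/\lambda$ walks is, with high probability, visited $O(\lambda(Y+\log n))$ times by $N$ walks. So the sample can grow by a factor of $\lambda$ in each phase.

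\section{Sampling Random Walks}

In this section we prove the following statement, from which both results follow.

\begin{theorem}\label{thm:uniform}
Let $l\ge1$ and $N\ge n$ be integers bounded by $\poly(n)$. There is an MPC algorithm that is an imperfect sampler for $\mu_l^N$ with failure probability at most $1/n^2$. It takes $O(\log(2l)\log_\lambda n)$ rounds and $O(m+l^2(N+\lambda n\log n))$ total space.
\end{theorem}

\subsection{Sampling Random Walks Given Capacities}

Algorithm~\ref{alg:disjoint} takes a positive integer $N$ and a positive integer capacity $c(x)$ for every position $x$. It creates $Lc(x)$ slots at $x$, where $L=2(l+1)$, and builds paths $P_1,\dots,P_{4N}$ of slots. Call a slot \emph{fresh for $i$} if it lies on none of $P_1,\dots,P_{i-1}$. Let $\varphi_i(x)$ be the fraction of the slots at $x$ that are fresh for $i$.

\begin{algorithm}[H]
\caption{Sampling $N$ walks of length $l$, given capacities $c$. All random choices are independent.}
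\label{alg:disjoint}
\begin{algorithmic}[1]
\Function{DisjointWalks}{$G,l,c,N$}
\State Create $Lc(x)$ slots at each position $x$.\label{line:slots}
\ForAll{slots $s$ at positions $(v,t)$ with $t<l$, in parallel}
  \State Choose a uniform outedge $vu$ of $v$, and then a uniform slot $f(s)$ at $(u,t+1)$.
\EndFor
\ForAll{$i\in\{1,\dots,4N\}$ in parallel}
  \State Choose a uniform vertex $v$, and then a uniform slot $s$ at $(v,0)$.\label{line:start}
  \State Let $P_i=(s,f(s),\dots,f^l(s))$, and let $w_i$ be the walk formed by the edges chosen on $P_i$.\label{line:trace}
\EndFor
\State If the paths use more than $c(x)$ distinct slots at some position $x$, fail.\label{line:overflow}
\ForAll{$i$ such that all slots of $P_i$ are fresh for $i$, in parallel}
  \State Accept $w_i$ with probability $\displaystyle\prod_{x\text{ visited by }w_i}\frac{1-1/L}{\varphi_i(x)}$.\label{line:accept}
\EndFor
\State Return the first $N$ accepted walks. If there are fewer, fail.\label{line:return}
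\EndFunction
\end{algorithmic}
\end{algorithm}

If the algorithm passes line~\ref{line:overflow}, then $\varphi_i(x)\ge1-1/L$ for all $i$ and $x$, so each factor on line~\ref{line:accept} is at most $1$. The analysis rests on one identity.

\begin{lemma}\label{lem:fresh}
Condition on $(P_1,w_1),\dots,(P_{i-1},w_{i-1})$. Let $w$ be a walk of length $t\le l$ that visits the positions $x_0,\dots,x_t$. Then
\[
\prob{w_i\text{ begins with }w\text{, and the first }t+1\text{ slots of }P_i\text{ are fresh for }i}
=\mu(w)\prod_{j=0}^t\varphi_i(x_j).
\]
\end{lemma}

\begin{proof}
The conditioning fixes only the starting slots of the earlier paths and the choices made by the slots on them. The start of $P_i$ and the choices of the fresh slots are therefore still independent and have their original distributions.

Write $w=(v_0,e_1,\dots,e_t,v_t)$, and fix fresh slots $s_0,\dots,s_t$ at $x_0,\dots,x_t$. The path $P_i$ starts at $s_0$ with probability $1/(nLc(x_0))$. The slot $s_{j-1}$ chooses $e_j$ and $s_j$ with probability $1/(\deg^+(v_{j-1})Lc(x_j))$. The product of these probabilities is $\mu(w)/\prod_j(Lc(x_j))$, and there are $\prod_j(\varphi_i(x_j)Lc(x_j))$ ways to pick $s_0,\dots,s_t$.
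\end{proof}

\begin{lemma}\label{lem:sampler}
For any capacities $c$, Algorithm~\ref{alg:disjoint} is an imperfect sampler for $\mu_l^N$. If $h>0$ and $c(x)\ge\max\{24Np(x),h\}$ for every position $x$, then it fails with probability at most $|X|2^{-h}+e^{-N/4}$.
\end{lemma}

\begin{proof}
We first determine the distribution of the output, and then bound the probability of failure.

\paragraph{Output distribution.}
Let $\rho=(1-1/L)^{l+1}\ge1/2$. Let $\nu$ be the distribution that gives mass $\rho\mu(w)$ to each walk $w$ of length $l$ and mass $1-\rho$ to a symbol $\bot$. For the analysis, reveal the paths in order and define $Z_1,\dots,Z_{4N}$ as follows.
\begin{itemize}
\item If $\varphi_i(x)\ge1-1/L$ for all $x$, apply the algorithm's acceptance test to $P_i$. Set $Z_i=w_i$ if it accepts, and $Z_i=\bot$ otherwise.
\item If not, draw $Z_i$ from $\nu$ using new randomness.
\end{itemize}
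Condition on the earlier paths and walks, which determine the case that applies. Conditioning also on $Z_1,\dots,Z_{i-1}$ gives no further information about $(P_i,w_i)$. In the first case, Lemma~\ref{lem:fresh} shows that, for a walk $w$ visiting $x_0,\dots,x_l$, we have $Z_i=w$ with probability
\[
\mu(w)\prod_{j=0}^l\varphi_i(x_j)\cdot\prod_{j=0}^l\frac{1-1/L}{\varphi_i(x_j)}=\rho\mu(w).
\]
So in both cases the conditional distribution of $Z_i$ is $\nu$. Hence $Z_1,\dots,Z_{4N}$ are independent samples from $\nu$. Given the set $I=\{i:Z_i\ne\bot\}$, the walks $Z_i$ with $i\in I$ are therefore independent samples from $\mu_l$.

Whenever the algorithm passes line~\ref{line:overflow}, the first case applies to every $i$. The algorithm then returns the first $N$ of these walks if $|I|\ge N$, and fails otherwise. Thus it returns each $N$-tuple $z$ with probability at most $\prob{|I|\ge N}\,\mu_l^N(z)\le\mu_l^N(z)$.

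\paragraph{Success probability.}
Failure on line~\ref{line:return} implies $|I|<N$. The variable $|I|$ is binomial with mean $4N\rho\ge2N$, so by~\eqref{eq:chernoff} this has probability at most $e^{-N/4}$.

For line~\ref{line:overflow}, fix $x=(v,t)$. Let $A_i$ be the event that $P_i$ contains a slot at $x$ that is fresh for $i$. The number of distinct slots used at $x$ is the number of events $A_i$ that occur. Paths that meet stay together, so $A_i$ implies that all the first $t+1$ slots of $P_i$ are fresh for $i$. Summing Lemma~\ref{lem:fresh} over the walks of length $t$ that end in $v$, we see that $A_i$ has probability at most $p(x)$, whatever the earlier paths are. Any $k$ specified events $A_i$ therefore all occur with probability at most $p(x)^k$. For $k=c(x)$, the probability that at least $k$ of the events occur is at most
\[
\binom{4N}{k}p(x)^k\le\left(\frac{4eNp(x)}{k}\right)^k\le2^{-k}\le2^{-h}.
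\]
A union bound over $x\in X$ completes the proof.
\end{proof}

\subsection{MPC Implementation of \DisjointWalks}

\begin{lemma}\label{lem:mpc}
If $l$, $N$, and the capacities are at most $\poly(n)$, then Algorithm~\ref{alg:disjoint} can be run in $O(\log(2l))$ rounds and $O(m+lN+l\sum_xc(x))$ total space.
\end{lemma}

\begin{proof}
We use the operations of Section~\ref{sec:mpc}. For lines~\ref{line:slots}--\ref{line:start}, create the slots by expansion, and number the vertices and the outedges of each vertex by counting. Each random choice of an edge or a slot then takes $O(1)$ lookups.

Line~\ref{line:trace} is pointer doubling. Store $P_i$ as records $(i,t,s)$, where $s$ is its slot at step $t$. Suppose that we have the table of $f^k$, wherever it is defined, and all records with $t<k$. Initially this holds for $k=1$. One batch of lookups in $f^k$ gives the records with $k\le t<2k$ and $t\le l$, and another gives the table of $f^{2k}$, which replaces the old table. After $\lceil\log_2(l+1)\rceil$ iterations we have all $4N(l+1)$ records. One more lookup attaches the chosen edges.

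For lines~\ref{line:overflow}--\ref{line:return}, group the records by slot and mark the one with the least $i$ in each group. A record $(i,t,s)$ is marked exactly when $s$ is fresh for $i$. Next, group the records by position, in order of $i$. The number of marked records at $x$ is the quantity tested on line~\ref{line:overflow}. The number that precede the record of $P_i$ is $(1-\varphi_i(x))Lc(x)$. Each record now tosses a coin with heads probability $(1-1/L)/\varphi_i(x)$, and $w_i$ is accepted if all its $l+1$ records are marked and show heads. Counting and lookup identify the accepted walks and select the first $N$.
\end{proof}

A walk never has to fit on one machine. If $l=o(S)$, a final sort can place each output walk on a single machine.

\subsection{Computing the Capacities}

Let $h=\lceil C\ln n\rceil$, where the constant $C$ is large enough in terms of the polynomial bounds on $l$ and $N$. As $n$ is large, $h<n\le N$. Let $J$ be the least integer with $N/\lambda^J\le h$, and put $N_j=\lceil N/\lambda^{J-j}\rceil$ for $0\le j\le J$. Then $1\le J=O(\log_\lambda n)$, $N_0\le h$, $N_J=N$, and
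\begin{equation}\label{eq:schedule}
h<N_j\le\lambda N_{j-1}\le N+\lambda\qquad\text{for }1\le j\le J.
\end{equation}

\begin{algorithm}[H]
\caption{Sampling $N$ walks of length $l$ from uniformly random vertices.}
\label{alg:main}
\begin{algorithmic}[1]
\Function{GrowSample}{$G,l,N,\lambda$}
\State Set $Y_0(x)\gets0$ for every position $x$.
\For{$j\gets1,\dots,J$}
  \State Set $c_j(x)\gets48\lambda\,(Y_{j-1}(x)+h)$ for every position $x$.
  \State $W_j\gets\DisjointWalks(G,l,c_j,N_j)$. If this call fails, fail.
  \State Let $Y_j(x)$ be the number of walks in $W_j$ that visit $x$.
\EndFor
\State Return $W_J$.
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We use Algorithm~\ref{alg:main}. By Lemma~\ref{lem:sampler}, phase $j$ is an imperfect sampler for $\mu_l^{N_j}$ conditioned on any outcome of the earlier phases. Taking $j=J$ and averaging over these outcomes shows that the whole algorithm is an imperfect sampler for $\mu_l^N$.

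\paragraph{Success probability.}
Call $Y_j$ \emph{good} if $N_jp(x)\le2(Y_j(x)+h)$ for every position $x$. Since $N_0\le h$, the vector $Y_0$ is good. Condition on reaching phase $j$ with a good $Y_{j-1}$. Then $c_j(x)\ge h$ and, by~\eqref{eq:schedule},
\[
c_j(x)\ge24\lambda N_{j-1}p(x)\ge24N_jp(x).
\]
By Lemma~\ref{lem:sampler}, the phase fails with probability at most $|X|2^{-h}+e^{-h/4}$.

If $Y_j$ violates the condition at $x$, then $N_jp(x)>2h$ and $Y_j(x)<N_jp(x)/2$. Under $\mu_l^{N_j}$, the count $Y_j(x)$ is binomial with mean $N_jp(x)$, so by~\eqref{eq:chernoff} a violation at $x$ has probability at most $e^{-h/4}$. This bound carries over to the imperfect sampler. Hence phase $j$ fails or produces a $Y_j$ that is not good with probability at most $3|X|e^{-h/4}$. The sum over all phases is $3Jn(l+1)e^{-h/4}$, which is at most $1/n^2$ for large $C$.

\paragraph{Round complexity.}
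Each of the $J=O(\log_\lambda n)$ phases takes $O(\log(2l))$ rounds by Lemma~\ref{lem:mpc}, plus $O(1)$ rounds to compute $c_j$ and $Y_j$.

\paragraph{Space requirement.}
Every walk visits $l+1$ positions. By~\eqref{eq:schedule},
\[
\sum_{x\in X}c_j(x)\le48\lambda(l+1)(N_{j-1}+nh)=O\big(l(N+\lambda n\log n)\big).
\]
Lemma~\ref{lem:mpc} now gives the bound $O(m+l^2(N+\lambda n\log n))$.
\end{proof}

\subsection{Sampling Walks from Every Vertex}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
Apply Theorem~\ref{thm:uniform} with $N=n(2D+\lceil24\ln n\rceil)$. For each vertex, return the first $D$ walks that start there, and fail if there are fewer. This selection takes $O(1)$ rounds, so the round and space bounds follow from Theorem~\ref{thm:uniform}.

Suppose first that the $N$ walks are drawn from $\mu_l^N$. Conditioned on their starting vertices, they are independent random walks from those vertices. The selection looks only at the starting vertices, so it is an imperfect sampler for the required distribution. The number of walks that start at a given vertex is binomial with mean $N/n\ge\max\{2D,24\ln n\}$. By~\eqref{eq:chernoff} it is below $D$ with probability at most $1/n^3$, so the selection fails with probability at most $1/n^2$.

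Replacing $\mu_l^N$ by the sampler of Theorem~\ref{thm:uniform} does not increase the probability of any returned value, and it adds at most $1/n^2$ to the failure probability.
\end{proof}

\section{PageRank}\label{sec:pagerank}

By~\eqref{eq:series}, PageRank is the distribution of the endpoint of a walk that starts at a uniformly random vertex and has geometrically distributed length. We estimate it by sampling such endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:pagerank}]
Apply Theorem~\ref{thm:uniform} with
\[
l=\left\lceil\frac1\eps\ln\frac{2n}{\alpha\eps}\right\rceil=O\left(\frac{\log n}{\eps}\right)
\qquad\text{and}\qquad
N=\left\lceil\frac{36\,n\ln n}{\eps\alpha^2}\right\rceil.
\]
Both are polynomial in $n$. Each walk $(v_0,e_1,\dots,e_l,v_l)$ tosses $l+1$ independent coins with heads probability $\eps$, numbered $0,\dots,l$. If its first head has number $t$, it votes for $v_t$. If it has no heads, it does not vote. Let $\tpi(v)$ be the number of votes for $v$ divided by $N$.

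\paragraph{Success probability.}
Suppose first that the walks are drawn from $\mu_l^N$. Then $N\tpi(v)$ is binomial with mean $Nq(v)$, where
\[
q(v)=\sum_{t=0}^l\eps(1-\eps)^tp(v,t).
\]
The term $t=0$ and~\eqref{eq:series} give $\eps/n\le q(v)\le\pi(v)$. Moreover,
\[
\pi(v)-q(v)\le(1-\eps)^{l+1}\le e^{-\eps l}\le\frac{\alpha\eps}{2n}\le\frac\alpha2\,\pi(v).
\]
By~\eqref{eq:chernoff},
\[
\prob{|\tpi(v)-q(v)|\ge\frac\alpha2\,q(v)}\le2\exp\left(-\frac{\alpha^2N\eps}{12n}\right)\le\frac2{n^3}.
\]
So, except with probability $2/n^2$, we have $|\tpi(v)-\pi(v)|\le\alpha\pi(v)$ for all $v$. The coins are independent of the walks, so this bound on the probability of a wrong answer carries over to the imperfect sampler. The sampler itself fails with probability at most $1/n^2$, for a total of $3/n^2$.

\paragraph{Round complexity.}
Casting and counting the votes takes $O(1)$ rounds. Sampling the walks takes $O(\log(2l)\log_\lambda n)=O((\log\log n+\log1/\eps)\log_\lambda n)$ rounds.

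\paragraph{Space requirement.}
The sampler dominates, and it uses
\[
O\big(m+l^2(N+\lambda n\log n)\big)=O\left(m+\frac{n\log^3n}{\eps^3\alpha^2}+\frac{\lambda n\log^3n}{\eps^2}\right)
\]
total space.
\end{proof}

\begin{thebibliography}{YWW+24}

\bibitem[ALNO07]{ALNO}
Konstantin Avrachenkov, Nelly Litvak, Danil Nemirovsky, and Natalia Osipova.
Monte Carlo methods in PageRank computation: When one iteration is sufficient.
\emph{SIAM J. Numer. Anal.}, 45(2):890--904, 2007.

\bibitem[ASW19]{ASW}
Sepehr Assadi, Xiaorui Sun, and Omri Weinstein.
Massively parallel algorithms for finding well-connected components in sparse graphs.
In \emph{PODC}, pages 461--470, 2019. arXiv:1805.02974.

\bibitem[BCX11]{BCX}
Bahman Bahmani, Kaushik Chakrabarti, and Dong Xin.
Fast personalized PageRank on MapReduce.
In \emph{SIGMOD}, pages 973--984, 2011.

\bibitem[Bre02]{Bre}
L.~A. Breyer.
Markovian page ranking distributions: some theory and simulations.
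Manuscript, 2002.

\bibitem[Goo99]{Goo}
Michael~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM J. Comput.}, 29(2):416--432, 1999.

\bibitem[GSZ11]{GSZ}
Michael~T. Goodrich, Nodari Sitchinava, and Qin Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, pages 374--383, 2011.

\bibitem[KLNT21]{KLNT}
Michael Kapralov, Silvio Lattanzi, Navid Nouri, and Jakab Tardos.
Efficient and local parallel random walks.
In \emph{NeurIPS}, 2021. arXiv:2112.00655.

\bibitem[KSV10]{KSV}
Howard Karloff, Siddharth Suri, and Sergei Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, pages 938--948, 2010.

\bibitem[{\L}MOS20]{LMOS}
Jakub Łącki, Slobodan Mitrović, Krzysztof Onak, and Piotr Sankowski.
Walking randomly, massively, and efficiently.
In \emph{STOC}, pages 364--377, 2020. arXiv:1907.05391.

\bibitem[YWW+24]{YWWWW}
Mingji Yang, Hanzhi Wang, Zhewei Wei, Sibo Wang, and Ji-Rong Wen.
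Efficient algorithms for Personalized PageRank computation: A survey.
arXiv:2403.05198, 2024.

\end{thebibliography}

\end{document}
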